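\documentclass[a4paper]{article}
\usepackage{amsfonts,amsmath,amssymb}
\newcommand{\be}{\begin{equation}\label}
\newcommand{\ee}{\end{equation}}
\newcommand{\prt}{\partial}
\newcommand{\tn}{\tilde\nabla}

\begin{document}

\title{Topological Quantization of Charge and\\ Covariantly-Constant Vector Fields\\ in Dynamical Weyl Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

In Weyl's unified theory~\cite{weyl}, gravitation and electromagnetism are encoded in a single symmetric connection. It is built from a four-dimensional metric $g_{\mu\nu}$ of signature $(-+++)$ and a potential $A_\mu$,
\be{conn}
\nabla_\rho g_{\mu\nu}=-A_\rho g_{\mu\nu},\qquad
\Gamma^\rho_{\mu\nu}=\tilde\Gamma^\rho_{\mu\nu}+\tfrac12(A_\mu\delta^\rho_\nu+A_\nu\delta^\rho_\mu-A^\rho g_{\mu\nu}),
\ee
where a tilde marks Levi-Civita quantities. The connection and the field strength $F_{\mu\nu}=\prt_\mu A_\nu-\prt_\nu A_\mu$ are unaffected by the transformations
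\be{gauge}
g_{\mu\nu}\mapsto e^\lambda g_{\mu\nu},\qquad A_\mu\mapsto A_\mu-\prt_\mu\lambda .
\ee

Kassandrov and Rizcallah~\cite{KR} proposed to single out the Weyl spaces that carry a null \emph{covariantly constant vector field} (CCVF),
\be{ccvf}
\nabla_\mu K_\nu=0,\qquad K_\mu K^\mu=0,\qquad K\neq0 .
\ee
On the Minkowski background they found a solution of (\ref{ccvf}) for every worldline. Its potential is that of Lienard and Wiechert, and its charge is always $\pm1$. They called this effect \emph{self-quantization}. The metric was fixed by hand, and the problem of coupling (\ref{ccvf}) to conformally invariant equations for the metric was left open.

Self-quantization has also been obtained for a connection with torsion~\cite{KRtors} and for twisting shear-free congruences~\cite{Kas,KRsfc}, again on the flat background. The closest result in curved space is due to Kassandrov and Trishin~\cite{KT}, who considered prescribed algebraically special metrics. There the charge remains quantized at an asymptotically flat infinity, but the free Maxwell equations generally fail and the flux depends on the surface. Local forms of Weyl spaces with a parallel null direction or a parallel spinor are given in~\cite{DG,MOP}. We know of no quantization law for a CCVF on a \emph{dynamical} metric.

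Such a law is derived here. Up to topological terms, the general parity-even invariant action quadratic in the curvature of (\ref{conn}) is~\cite{CGM}
\be{action}
I=\int\big(\alpha\,C_{\rho\sigma\mu\nu}C^{\rho\sigma\mu\nu}+\beta R^2+\gamma F_{\mu\nu}F^{\mu\nu}\big)\sqrt{-g}\,d^4x .
\ee
Here $C$ is the conformal curvature, $R$ is the scalar curvature of (\ref{conn}), and we take $\gamma\ne0$. We study all smooth solutions of its Euler--Lagrange equations that admit a CCVF. No symmetry, Petrov type or asymptotic behaviour is assumed. In the Bach--Maxwell case $\beta=0$, $\alpha\neq0$, we prove that the charge $Q$ enclosed by \emph{any} closed wavefront of Euler characteristic $\chi$ obeys
\be{law}
2(2\alpha-3\gamma)\,Q^2=\alpha\,\chi^2 .
\ee
When $3\gamma/2\alpha<1$, this reads $Q=\pm(1-\mathrm{genus})/\sqrt{1-3\gamma/2\alpha}$. The unit charge of~\cite{KR} is the limit $\gamma/\alpha\to0$ for a sphere. For $\beta\ne0$ and generic couplings we prove instead that $Q=0$.

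Sect.~2 relates the charge of a CCVF to the Gauss--Bonnet theorem on an arbitrary background. In Sect.~3 the field equations are reduced to a system on a wavefront, from which the quantization law is obtained in Sect.~4. In Sect.~5 we show that all the allowed charges occur and prove a uniqueness theorem. Sect.~6 summarizes the results and their limits.

\section{Covariantly-constant fields and their wavefronts}

A field has \emph{weight} $w$ if it is multiplied by $e^{w\lambda}$ under (\ref{gauge}). On such a field we put $D_\mu=\nabla_\mu+wA_\mu$. Then $Dg=0$, and the vector $k^\mu:=g^{\mu\nu}K_\nu$ satisfies $Dk=0$. The commutator of two $D$'s is that of two $\nabla$'s plus $wF_{\mu\nu}$. On vectors of weight $-2$ one has $D_\mu W^\mu=\tn_\mu W^\mu$, so one can integrate by parts with $D$.

Our conventions are $[\nabla_\mu,\nabla_\nu]V^\rho=R^\rho{}_{\sigma\mu\nu}V^\sigma$ and $R_{\mu\nu}=R^\rho{}_{\mu\rho\nu}$. Then $R_{\mu\nu}=S_{\mu\nu}+F_{\mu\nu}$ with $S$ symmetric, and $R=S^\mu_\mu$ has weight $-1$. With $\omega=A/2$, the curvature of (\ref{conn}) decomposes as
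\be{curv}
R_{\rho\sigma\mu\nu}=C_{\rho\sigma\mu\nu}+g_{\rho\mu}P_{\nu\sigma}-g_{\rho\nu}P_{\mu\sigma}-g_{\sigma\mu}P_{\nu\rho}+g_{\sigma\nu}P_{\mu\rho}+\tfrac12g_{\rho\sigma}F_{\mu\nu},
\ee
where
\be{schouten}
\begin{split}
P_{\mu\nu}&=\tfrac12S_{\mu\nu}-\tfrac1{12}Rg_{\mu\nu}-\tfrac14F_{\mu\nu}\\
&=\tfrac12\tilde R_{\mu\nu}-\tfrac1{12}\tilde Rg_{\mu\nu}-\tn_\mu\omega_\nu+\omega_\mu\omega_\nu-\tfrac12|\omega|^2g_{\mu\nu}.
\end{split}
\ee

By (\ref{ccvf}) the form $K$ is closed, so locally $K=du$. A \emph{wavefront} $\Sigma$ is a spacelike 2-surface to which $K$ restricts as zero. We call it \emph{closed} if it is compact, connected, oriented and without boundary. Let $n_1,n_2$ be an oriented orthonormal frame of $\Sigma$, and let $l$ be the null normal with $K(l)=1$. Put
\be{EB}
E=F(k,l),\qquad B=F(n_1,n_2),\qquad Q=-\frac1{4\pi}\oint_\Sigma E\,dS .
\ee
Both $E$ and $B$ have weight $-1$. The charge $Q$ is the gauge-invariant flux of $*F$, with the orientation set by the direction in which the front propagates. The solutions of~\cite{KR} have $Q=1$; the two signs found there correspond to outgoing and incoming fronts.

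The integrability condition $k^\rho R_{\rho\sigma\mu\nu}=0$ of (\ref{ccvf}) reads
\be{integr}
k^\rho C_{\rho\sigma\mu\nu}+K_\mu P_{\nu\sigma}-K_\nu P_{\mu\sigma}-g_{\sigma\mu}P_{\nu\rho}k^\rho+g_{\sigma\nu}P_{\mu\rho}k^\rho+\tfrac12K_\sigma F_{\mu\nu}=0 .
\ee
In its trace over $\sigma,\mu$ the terms with $F$ cancel, leaving
\be{Sk}
S_{\mu\nu}k^\nu=0 .
\ee
Hence $R=S_{11}+S_{22}$ and $P(l,k)=E/4-R/12$. Now contract (\ref{integr}) with $n_a^\sigma n_b^\mu l^\nu$ and symmetrize in $a,b$. Since $C$ is traceless, $C(k,n_{(a},n_{b)},l)=\frac12C_{1212}\delta_{ab}$, and we obtain $S_{ab}=(C_{1212}-E/2+R/3)\delta_{ab}$. Therefore
\be{Sab}
S_{ab}=\tfrac12R\,\delta_{ab},\qquad C_{1212}=\tfrac16R+\tfrac12E .
\ee
Thus $S-\frac12Rg$ vanishes on the hyperplanes $k^\perp$, and there is a 1-form $s$ such that
\be{Sform}
S_{\mu\nu}=\tfrac12Rg_{\mu\nu}+K_\mu s_\nu+s_\mu K_\nu,\qquad s_\mu k^\mu=-\tfrac12R .
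\ee

The line of $k$ and the hyperplane $k^\perp$ are parallel. So $\nabla$ induces a connection on $T\Sigma\cong k^\perp/k$, whose curvature is induced by (\ref{curv}). This connection is torsion-free and is the Weyl connection of the induced metric $h$ and the induced potential $a=A|_\Sigma$. Its Gauss curvature $\kappa=R_{1212}$ is therefore $\kappa_h-\frac12\,\mathrm{div}_h a$, where $\kappa_h$ is the Gauss curvature of $h$. On the other hand, (\ref{curv}) and (\ref{Sab}) give $\kappa=C_{1212}+R/3$, that is,
\be{kappa}
2\kappa=R+E,\qquad E=3C_{1212}-\kappa .
\ee
On a closed wavefront $\oint\kappa\,dS=2\pi\chi$, and we arrive at two exact expressions for the charge:
\be{GB}
Q=\frac\chi2-\frac3{4\pi}\oint_\Sigma C_{1212}\,dS=-\chi+\frac1{4\pi}\oint_\Sigma R\,dS .
\ee

The first shows that \emph{on a conformally flat background every CCVF has $Q=1-\mathrm{genus}$}. This explains the result of~\cite{KR} without any ansatz. It also shows that (\ref{ccvf}) alone cannot quantize the charge in curved space. For the Schwarzschild metric $C_{1212}=2M/r^3$ and $Q=1-6M/r$, in agreement with the field computed in~\cite{KT}. The second expression applies to the equations $S_{\mu\nu}=0$, suggested in~\cite{KR} as a possible dynamics. They force $Q=-\chi$, so that system has no spherical wavefront of unit charge.

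\section{Field equations on a wavefront}

Write $J^\nu=D_\mu F^{\mu\nu}=\tn_\mu F^{\mu\nu}$ and $T_{\mu\nu}=F_{\mu\rho}F_\nu{}^\rho-\frac14g_{\mu\nu}F^2$, and introduce the constants
\be{const}
\eta=\frac{3\beta}{2\gamma},\qquad p=\beta+\frac\alpha3,\qquad m=p-\alpha\eta,\qquad c=\gamma-\frac\alpha2 .
\ee
Covariant field equations for (\ref{action}) can be found in~\cite{CGM}. We rederive them in a form suited to (\ref{Sform}).

Under a variation of $A$, (\ref{schouten}) gives
$$
\delta S_{\mu\nu}=-D_{(\mu}\delta A_{\nu)}-\tfrac12g_{\mu\nu}D^\rho\delta A_\rho,\qquad \delta R=-3D^\rho\delta A_\rho .
$$
The vector equation is therefore
\be{maxwell}
J_\nu=\eta\,D_\nu R .
\ee
Next, substitute both forms of (\ref{schouten}) into $P_{\mu\nu}P^{\nu\mu}-(P^\mu{}_\mu)^2$. This yields the identity
\be{euler}
S_{\mu\nu}S^{\mu\nu}-\tfrac13R^2-\tfrac14F^2=\tilde R_{\mu\nu}\tilde R^{\mu\nu}-\tfrac13\tilde R^2-4\tn_\mu W^\mu ,
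\ee
where $W^\mu=\tilde G^{\mu\nu}\omega_\nu+\omega^\mu\tn_\nu\omega^\nu-\omega^\nu\tn_\nu\omega^\mu+|\omega|^2\omega^\mu$ and $\tilde G$ is the Einstein tensor. Varying the integral of (\ref{euler}) with respect to $A$ gives the contracted Bianchi identity
\be{bianchi}
D^\mu S_{\mu\nu}=\tfrac12(D_\nu R-J_\nu).
\ee
Modulo the Riemannian Gauss--Bonnet density, $C^2$ equals $2\tilde R_{\mu\nu}\tilde R^{\mu\nu}-\frac23\tilde R^2$. By (\ref{euler}), the Lagrangian is thus equivalent to
$$
2\alpha(S_{\mu\nu}S^{\mu\nu}-\tfrac13R^2)+\beta R^2+cF^2 .
$$
At fixed $A$ one has $\delta\Gamma_{\rho\mu\nu}=\frac12(D_\mu\delta g_{\rho\nu}+D_\nu\delta g_{\rho\mu}-D_\rho\delta g_{\mu\nu})$. The Palatini formula then gives the metric equation
\be{metric}
2\alpha M_{\mu\nu}+(\beta-\tfrac23\alpha)N_{\mu\nu}+2c\,T_{\mu\nu}=0,
\ee
in which, with $D^2=D^\rho D_\rho$,
\begin{align*}
M_{\mu\nu}&=2S_{\mu\rho}S_\nu^\rho-\tfrac12g_{\mu\nu}S_{\rho\sigma}S^{\rho\sigma}+D^2S_{\mu\nu}+g_{\mu\nu}D_\rho D_\sigma S^{\rho\sigma}-2D_\rho D_{(\mu}S_{\nu)}^\rho,\\
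N_{\mu\nu}&=2RS_{\mu\nu}-\tfrac12g_{\mu\nu}R^2-2D_{(\mu}D_{\nu)}R+2g_{\mu\nu}D^2R .
\end{align*}

Let us now use the CCVF. We write $\doteq$ for equality of tensors restricted to $k^\perp$, and put $e_\nu=k^\mu F_{\mu\nu}$. From (\ref{Sform}), (\ref{bianchi}), $DK=0$ and $D_\nu J^\nu=0$ we get
\begin{gather*}
S_{\mu\nu}\doteq\tfrac12Rg_{\mu\nu},\qquad S_{\mu\rho}S^\rho_\nu\doteq\tfrac14R^2g_{\mu\nu},\qquad S_{\rho\sigma}S^{\rho\sigma}=\tfrac12R^2,\\
D^2S_{\mu\nu}\doteq\tfrac12g_{\mu\nu}D^2R,\qquad D_\rho D_\sigma S^{\rho\sigma}=\tfrac12D^2R .
\end{gather*}
For the last term of $M$ we commute the derivatives. The weight term cancels the skew part of the Ricci tensor, so
\be{comm}
D_\rho D_\mu S^\rho_\nu=\tfrac12D_\mu(D_\nu R-J_\nu)+S_{\mu\rho}S^\rho_\nu-R_{\rho\nu\sigma\mu}S^{\rho\sigma}.
\ee
By (\ref{Sform}) and (\ref{integr}), $R_{\rho\nu\sigma\mu}S^{\rho\sigma}=\frac12RR_{\nu\mu}+R_{\rho\nu\sigma\mu}s^\rho k^\sigma$. By (\ref{curv}),
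\begin{multline*}
2(R_{\rho\sigma\mu\nu}-R_{\mu\nu\rho\sigma})=g_{\rho\sigma}F_{\mu\nu}-g_{\mu\nu}F_{\rho\sigma}\\
-g_{\rho\mu}F_{\nu\sigma}+g_{\rho\nu}F_{\mu\sigma}+g_{\sigma\mu}F_{\nu\rho}-g_{\sigma\nu}F_{\mu\rho}.
\end{multline*}
Since $k$ annihilates the first slot of the curvature, it follows that the symmetric part of $R_{\rho\nu\sigma\mu}s^\rho k^\sigma$ on $k^\perp$ is $s_{(\mu}e_{\nu)}-\frac12g_{\mu\nu}\,e\cdot s$. Collecting the terms, we find
\begin{align*}
N_{\mu\nu}&\doteq(\tfrac12R^2+2D^2R)g_{\mu\nu}-2D_{(\mu}D_{\nu)}R,\\
M_{\mu\nu}&\doteq\tfrac12N_{\mu\nu}+D_{(\mu}J_{\nu)}+2s_{(\mu}e_{\nu)}-g_{\mu\nu}\,e\cdot s .
\end{align*}
With (\ref{maxwell}), the metric equation therefore implies
\be{main}
m\,D_{(\mu}D_{\nu)}R\doteq\big[p(\tfrac14R^2+D^2R)-\alpha\,e\cdot s\big]g_{\mu\nu}+2\alpha s_{(\mu}e_{\nu)}+c\,T_{\mu\nu}.
\ee

From now on let $\eta\ne1$ and $m\ne0$. Both conditions hold automatically when $\beta=0$, $\alpha\ne0$. Contracting (\ref{bianchi}) with $k$ and using (\ref{Sk}) gives $J\cdot k=D_kR$. Together with (\ref{maxwell}) this means
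\be{DkR}
D_kR=0 .
\ee
The $kk$ component of (\ref{main}) is now $c\,e_\mu e^\mu=0$. As $e$ is orthogonal to $k$, for $c\ne0$ it must be proportional to $K$:
\be{align}
k^\mu F_{\mu\nu}=EK_\nu .
\ee
Thus \emph{the field equations force the CCVF to be a principal null direction of the electromagnetic field}.

Suppose instead that $c=0$ and $\beta=0$. For $X\in k^\perp$, (\ref{DkR}) and the commutator of $D$'s give $k^\mu X^\nu D_{(\mu}D_{\nu)}R=-\frac12R\,e(X)$. The $kX$ component of (\ref{main}) becomes $(\alpha-m)R\,e(X)=0$ with $m=\alpha/3$. So in this case (\ref{align}) holds on the open set $R\ne0$.

Where (\ref{align}) holds on an open set, the remaining information can be written intrinsically on a wavefront. By (\ref{DkR}), the tangential second derivatives of $R$ agree with those of the induced connection. Put $\Delta=h^{ab}D_aD_b$. Since $l^\mu k^\nu D_\mu D_\nu R=0$, the commutator gives
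\be{box}
D^2R=\Delta R-ER .
\ee
Moreover, $e\cdot s=-\frac12ER$ and $T_{ab}=\frac12(E^2+B^2)h_{ab}$. The tangential part of (\ref{main}) thus splits into
\begin{gather}
D_{(a}D_{b)}R=\tfrac12h_{ab}\,\Delta R,\label{hess}\\
m\,\Delta R=p(\tfrac12R^2+2D^2R)+\alpha ER+c(E^2+B^2).\label{trace}
\end{gather}

For $X$ tangent to $\Sigma$, (\ref{align}) gives $(D_lF)(k,X)=0$ and $(D_XF)(k,l)=D_XE$. Then $dF=0$ gives $(D_kF)(l,X)=-D_XE$, so that $J_b=-D_bE+\epsilon_{ab}D^aB$. In terms of $\eth=D_1+iD_2$, the tangential part of (\ref{maxwell}) is a Cauchy--Riemann equation,
\be{CR}
\eth\,(E+\eta R-iB)=0 .
\ee

\section{Topological origin of the self-quantization}

The system (\ref{hess})--(\ref{CR}) is overdetermined, and we first find its integrability condition. The covector $V_b=D_bR$ has weight $-1$. By (\ref{hess}) and $[D_1,D_2]R=-BR$, it satisfies
$$
D_aV_b=\tfrac12h_{ab}\Delta R-\tfrac12BR\,\epsilon_{ab}.
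$$
The induced curvature is $R_{ab12}=\kappa\epsilon_{ab}+\frac12Bh_{ab}$, so
$$
[D_1,D_2]V_1=\kappa V_2-\tfrac32BV_1,\qquad [D_1,D_2]V_2=-\kappa V_1-\tfrac32BV_2 .
$$
Inserting the expression for $D_aV_b$ and using $2\kappa=R+E$, we obtain
\be{third}
\eth\Delta R=(4iB-R-E)\,\eth R+iR\,\eth B .
\ee

We shall use a standard property of $\eth$. Similar holomorphic arguments are familiar from two-dimensional Einstein--Weyl geometry~\cite{Cald} and from the theory of extremal horizons~\cite{DKLS}. In an isothermal coordinate, a solution of $\eth\psi=0$ is locally a holomorphic function times a nonvanishing factor. Hence it either vanishes identically or has only isolated zeros, all of positive index. On a closed wavefront this has two consequences.

(i) The indices of a complex function add up to zero. So a weighted function with $\eth\psi=0$ that has one zero vanishes identically.

(ii) Eq.~(\ref{hess}) states that $\eth(V_1+iV_2)=0$, and the indices of a vector field add up to $\chi$. So either $V\equiv0$, or $V$ has only isolated zeros and $\chi\ge0$.

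\medskip
Consider first the Bach--Maxwell case $\beta=0$, $\alpha\ne0$, and let $\Sigma$ be closed. If $c\ne0$, Eqs.~(\ref{hess})--(\ref{CR}) hold on all of $\Sigma$.

If $c=0$ and $R\equiv0$ on $\Sigma$, then $Q=-\chi$ by (\ref{GB}). This agrees with (\ref{law}), because $2\alpha-3\gamma=\alpha/2$. Now let $c=0$ and $R\not\equiv0$ on $\Sigma$. Eq.~(\ref{hess}) holds where $R\neq0$, holds trivially in the interior of the zero set of $R|_\Sigma$, and so holds everywhere by continuity. By (ii), the set $R\ne0$ is then dense in $\Sigma$. Hence (\ref{trace}) and (\ref{CR}), with $D^2R$ given by (\ref{box}), also extend to all of $\Sigma$.

Put $\varphi=E-iB$ and $\theta=3c/\alpha$. Since $\eta=0$ and $m=p=\alpha/3$, Eqs.~(\ref{box}), (\ref{trace}) and (\ref{CR}) become
\be{BM}
\eth\varphi=0,\qquad \Delta R+\tfrac12R^2+ER+\theta|\varphi|^2=0 .
\ee
The first gives $\eth E=i\eth B$ and $\eth|\varphi|^2=2i\varphi\,\eth B$. Applying $\eth$ to the second and comparing with (\ref{third}), we find $(R+\theta\varphi)\,\eth B+2B\,\eth R=0$. This is the key step, because it implies
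\be{key}
\eth\big[B\,(R+\theta\varphi)^2\big]=0 .
\ee
The magnetic flux $\oint B\,dS=\oint da$ is zero, so $B$ vanishes somewhere. By (i), the bracket in (\ref{key}) vanishes identically. If $\theta\ne0$, the factor $R+\theta\varphi$ has imaginary part $-\theta B$. If $\theta=0$, it is nonzero on a dense set. In either case
\be{B0}
B\equiv0,\qquad D_aE\equiv0 .
\ee
In particular, $E$ vanishes either nowhere or everywhere on $\Sigma$.

Suppose $E$ vanishes nowhere, and choose the gauge in which it is constant on $\Sigma$. Then $a=0$ and $\kappa=\kappa_h$. Since $R=2\kappa-E$, (\ref{hess}) says that $\mathrm{grad}\,\kappa$ is a conformal Killing field. The Kazdan--Warner identity~\cite{KW,BE} states that $\oint X(\kappa_h)\,dS=0$ for every conformal Killing field $X$ on a closed surface. Hence $\oint|\mathrm{grad}\,\kappa|^2dS=0$, and $\kappa$ is constant. Now (\ref{BM}) reduces to $(R+E)^2=(1-2\theta)E^2$, or
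\be{alg}
2\alpha\kappa^2=(2\alpha-3\gamma)E^2 .
\ee
Multiplying by the square of the area of $\Sigma$, we obtain (\ref{law}).

Suppose $E\equiv0$. Then $Q=0$, $\kappa=R/2$ and $\Delta R=-R^2/2$, and we must show that $\chi=0$. If $\chi<0$, (ii) gives $V\equiv0$. Then $R\equiv0$, contrary to the Gauss--Bonnet theorem. If $\Sigma$ is a sphere, the closed form $a$ can be gauged away. Integrating $\Delta R=-R^2/2$ then gives $R\equiv0$ and the same contradiction. We have proved the following.

\medskip\noindent
(I) \emph{Let $\beta=0$ and $\alpha\gamma\ne0$. In any solution with a CCVF, every closed wavefront satisfies $2(2\alpha-3\gamma)Q^2=\alpha\chi^2$. If $Q\neq0$, then $B=0$ on the wavefront and, in a suitable gauge, $a=0$ while $E$ and the Gauss curvature are constant. The only possible exception to this last assertion is the case $\alpha=2\gamma$, $R|_\Sigma\equiv0$, in which $Q=-\chi$.}

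\medskip
Here $J=0$, so $Q$ is also the charge inside any surface homologous to $\Sigma$.

Let now $\beta\ne0$ and $(1-\eta)\,c\,m\ne0$, and let $\Sigma$ be any wavefront, not necessarily closed. The divergence of (\ref{maxwell}) gives $D^2R=0$, that is, $\Delta R=ER$. Substituting this and $i\eth B=\eth E+\eta\,\eth R$ into (\ref{third}), we obtain
\be{factor}
\big(2E+(1-\eta)R-4iB\big)\,\eth R=0 .
\ee
Suppose $\eth R\neq0$ on an open subset of $\Sigma$. There $B=0$ and $2E=(\eta-1)R$, so (\ref{CR}) gives $\eta=1/3$ and $R=-3E$. Eq.~(\ref{trace}) then reduces to $(6\beta-\alpha)E^2=0$. This is possible only for $\alpha:\beta:\gamma=12:2:9$.

In all other cases $V\equiv0$. Then $ER=\Delta R=0$ and $BR=-[D_1,D_2]R=0$. Hence $E=B=0$ wherever $R\ne0$. Wherever $R=0$, the same follows from (\ref{trace}).

There remains a closed wavefront with $V\not\equiv0$ for the special ratio. By (ii), $\chi\ge0$, and the relations $B=0$, $\kappa=-E=R/3$, $\Delta R=-R^2/3$ hold on all of $\Sigma$. A sphere is excluded by integration, as above. For a torus $Q=\chi/2=0$. Thus:

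\medskip\noindent
(II) \emph{Let $\beta\gamma\ne0$, $3\beta\ne2\gamma$, $\alpha\ne2\gamma$ and $2\gamma(\alpha+3\beta)\ne9\alpha\beta$. In any solution with a CCVF, every closed wavefront has $Q=0$. Unless $\alpha:\beta:\gamma=12:2:9$, the electromagnetic field is null at every point.}

\medskip
In particular, Weyl's action $\beta R^2+\gamma F^2$ with $\beta\neq0$ and $3\beta\ne2\gamma$ admits no Coulomb field together with a CCVF, even locally.

\section{Exact solutions and their uniqueness}

We return to $\beta=0$, $\alpha\gamma\neq0$, and determine the space-time near a closed wavefront $\Sigma$ with $\chi\ne0$ and $Q\ne-\chi$.

Near $\Sigma$ we have $K=du$. Moving $\Sigma$ along $k$ and along a vector field on which $du=1$, we fill a neighbourhood with closed wavefronts of the same charge. By (I), $E$ and $R$ vanish nowhere on them, so (\ref{align}) holds throughout. Also $0=J\cdot k=-D^\mu e_\mu=-D_kE$.

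Choose the gauge in which $E$ is a constant. Then $D_kE=D_aE=0$ implies $A=f\,du$ for some function $f$, and $\kappa$ is a constant obeying (\ref{alg}). Eq.~(\ref{ccvf}) becomes
\be{walker}
\tn_\mu K_\nu=fK_\mu K_\nu ,
\ee
and $k(f)=F(k,l)=E$. Take $v=f/E$ as a coordinate, and take $x^1,x^2$ constant along the rays. Then $k=\prt_v$ and, by (\ref{walker}), $\prt_vg=2Ev\,du^2$. A $u$-dependent diffeomorphism of $\Sigma$ removes the terms $du\,dx^a$, and we get
\be{form}
g=2\,du\,dv+\big(Ev^2+2H(u,x)\big)du^2+h_{ab}(u,x)\,dx^adx^b,\qquad A=Ev\,du ,
\ee
where each $h(u)$ has Gauss curvature $\kappa$. Conversely, $K=du$ is a CCVF for every structure of the form (\ref{form}).

The Maxwell equations for $F=E\,dv\wedge du$ say that $q_{ab}:=\frac12\prt_uh_{ab}$ is traceless. Below, $\nabla_a$ and $\Delta=\nabla^a\nabla_a$ refer to $h(u)$, and we put
$$
\zeta_b=\nabla^aq_{ab},\qquad \Phi=-\Delta H-|q|^2 .
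$$
The condition $\prt_u\kappa=0$ gives $\nabla^a\zeta_a=0$.

Let $l=\prt_u-(\frac12Ev^2+H)\prt_v$. The Levi-Civita derivatives of $k,l,\prt_a$ along $k$ vanish, $\tn_ak=0$, and
\begin{gather*}
\tn_lk=fk,\qquad \tn_ll=-fl-\mathrm{grad}\,H,\qquad \tn_al=q_a^b\,\prt_b,\\
\tn_l\prt_a=q_a^b\,\prt_b+(\prt_aH)\,k,\qquad \tn_a\prt_b=\nabla_a\prt_b-q_{ab}\,k .
\end{gather*}
These formulas give $\tilde R=2(\kappa+E)$ and
$$
\tilde R_{\mu\nu}=\kappa g_{\mu\nu}+2K_{(\mu}t_{\nu)},\qquad t=(E-\kappa)\,l+\zeta+\tfrac12\Phi\,k .
$$
For $\beta=0$ the metric equation is $2\alpha\mathcal B_{\mu\nu}+\gamma T_{\mu\nu}=0$, where $\mathcal B$ is the Bach tensor. At constant $\tilde R$, it is the traceless part of
$$
\tfrac12\tilde\square\tilde R_{\mu\nu}+\tilde R_{\mu\rho\nu\sigma}\tilde R^{\rho\sigma}-\tfrac13\tilde R\tilde R_{\mu\nu}
$$
(see, e.g.,~\cite{PPPS}). From (\ref{walker}) we have $\tilde\square K=EK$ and $\tilde R_{\mu\rho\nu\sigma}k^\rho=K_\mu F_{\nu\sigma}$; also $\tn_kt=0$. Hence $\mathcal B$ is the traceless part of $2K_{(\mu}b_{\nu)}$, with
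$$
b=\tfrac12\tilde\square t+\tfrac16(2\kappa-E)\,t+E\big[(E-\kappa)\,l-\tfrac12\Phi\,k\big].
$$
The derivatives listed above give
\begin{multline*}
\tilde\square t=-E(E-\kappa)\,l+\Delta\zeta+(E-\kappa)\zeta\\
+\big[\tfrac12\Delta\Phi+\tfrac12E\Phi-(E-\kappa)|q|^2-2q^{ab}\nabla_a\zeta_b-|\zeta|^2\big]k .
\end{multline*}
Since $T$ is the traceless part of $-2E^2K_{(\mu}l_{\nu)}$, the metric equation is equivalent to $2\alpha b=\gamma E^2\,l$. Its $l$ component reproduces (\ref{alg}), which is an independent check of Sect.~3. The other components are
\begin{gather}
\Delta\zeta+\tfrac13(2E-\kappa)\,\zeta=0,\label{zeta}\\
\Delta\Phi+\tfrac23(\kappa-2E)\,\Phi=2(E-\kappa)|q|^2+4q^{ab}\nabla_a\zeta_b+2|\zeta|^2 .\label{Phi}
\end{gather}

This calculation applies to any structure (\ref{form}) with constant $E$, $\kappa$ and traceless $q$. In particular, $q=0$, $H=0$ gives a solution whenever (\ref{alg}) holds, with any closed surface of constant curvature as wavefront. So \emph{every pair $(Q,\chi)$ allowed by (\ref{law}) is realized}.

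For a sphere put $\kappa=1$, $E=-Q$ and $v=1/r$. After multiplying the metric by $r^2$, this solution takes the form
\be{cone}
g=-Q\,du^2-2\,du\,dr+r^2d\Omega^2,\qquad A=-\frac{Q\,du+2\,dr}{r}.
\ee
For $Q>0$ it describes a point charge at the apex of a cone of solid angle $4\pi Q$. As $\gamma/\alpha\to0$, it turns into the flat Coulomb solution of~\cite{KR}. Metrics of this kind belong to Riegert's family~\cite{Rieg}, in which the charge is a free constant of integration. Birkhoff-type theorems in conformal gravity are known under the assumption of spherical symmetry or of a $2+2$ product structure~\cite{Rieg,DS,JL}. Here the product structure can be \emph{derived}. Put
\be{mu}
\mu_1=\tfrac23(\kappa+E),\qquad \mu_2=\tfrac23(\kappa-2E),
\ee
and suppose that neither number is a positive eigenvalue of $-\Delta$ on $\Sigma$. This remains true for nearby $u$.

The Hodge Laplacian on 1-forms is $-\Delta+\kappa$. So (\ref{zeta}) says that the coclosed form $\zeta$ is an eigenform with eigenvalue $\mu_1$. By (\ref{alg}) and $\gamma\ne0$, we have $\mu_1\ne0$. If $\zeta\neq0$, the function $*d\zeta$ would then be a nonzero eigenfunction of $-\Delta$ with eigenvalue $\mu_1$. Hence $\zeta=0$.

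Integrating (\ref{Phi}) over $\Sigma$ and using $\oint\Phi\,dS=-\oint|q|^2dS$, we get $(2\kappa-E)\oint|q|^2dS=0$. As $2\kappa-E=R\ne0$, it follows that $q=0$. Now (\ref{Phi}) reads $(\Delta+\mu_2)\Delta H=0$, which forces $H=H(u)$. The metric $2\,du\,dv+(Ev^2+2H(u))du^2$ has constant curvature $E$, and we conclude:

\medskip\noindent
(III) \emph{Let $\beta=0$, $\alpha\gamma\ne0$, and let $\Sigma$ be a closed wavefront with $\chi\ne0$ and $Q\ne-\chi$. Near $\Sigma$ the solution has the form (\ref{form}), and the field equations are equivalent to $h^{ab}q_{ab}=0$, (\ref{alg}), (\ref{zeta}) and (\ref{Phi}). If neither of the numbers (\ref{mu}) is a positive eigenvalue of $-\Delta$ on $\Sigma$, the solution is conformal to a product of two surfaces of constant curvature.}

\medskip
On the unit sphere the positive eigenvalues are $j(j+1)$. The value $j=1$ corresponds to $Q=-2$ or to $\gamma=0$, both excluded. So uniqueness can fail only for
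$$
Q=1-\tfrac32j(j+1)\qquad\text{or}\qquad Q=\tfrac34j(j+1)-\tfrac12,\qquad j\ge2 .
$$
For the second series it does fail. Take $q=0$, and let $H$ be a spherical harmonic of degree $j$ whose coefficients are arbitrary functions of $u$. Then (\ref{zeta}) and (\ref{Phi}) hold with $\Phi\ne0$. These are exact waves with the same quantized charge, analogous to the Einstein--Maxwell waves on product spaces of~\cite{PO}.

\section{Conclusion}

We have studied a CCVF together with the full field equations of quadratic Weyl geometry. The main results are:

1) the exact formula (\ref{GB}), valid for every metric, which identifies the unit charge of~\cite{KR} with half the Euler characteristic of a sphere;

2) the \emph{quantization law} (\ref{law}) for all nonzero Bach--Maxwell couplings, which holds at finite distance in curved space-time, with every allowed value realized;

3) the absence of Coulomb fields for generic actions with an $R^2$ term, so that charged solutions with a CCVF single out the Bach--Maxwell Lagrangian among all but exceptional couplings;

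4) a uniqueness theorem that needs no symmetry assumption, together with exact waves at resonant couplings.

\smallskip
The elementary charge is $(1-3\gamma/2\alpha)^{-1/2}$. It is set by the action, and the integer that multiplies it is set by the topology of the wavefront. For $3\gamma/2\alpha\geq1$, all closed wavefronts are tori. They are neutral, except at $3\gamma=2\alpha$, where their charge is arbitrary.

Some cases are not settled here. For $\beta\ne0$ we make no claim on the three surfaces of couplings excluded in (II). For $\beta=0$ the charge is known in all cases, but the space-times with $\chi=0$ or $Q=-\chi$, and those with a resonant $\mu_1$, have not been classified. Finally, a CCVF of the connection (\ref{conn}) is necessarily twist-free. Extending (\ref{law}) to the twisting congruences of~\cite{KRsfc,KT} would require a connection with torsion and a substitute for the wavefronts.

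\end{document}
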